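# Polychronous Wave Computing Beyond the Coherence Time: Near-Optimal Address Selection with Leaky Ports

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polychronous wave computing (PWC) selects one of $K$ addresses by interfering $N$ phase-coded spikes with stored templates. In Berloff's formulation, both the coherence time and the field lifetime must span the decision window, and reliability is estimated from a heuristic margin law. We show that both time requirements can be lowered by a factor of order $N$ without changing the interferometer. Each output port is made lossy, and the energy it emits seeds the winner-take-all stage. An exact identity expresses this energy through one-step prediction errors. For random template libraries, the identity gives a finite-$N$ error bound and an asymptotic margin law with no fitted constants. At any fixed spike rate and linewidth, exponentially many addresses can then be selected with vanishing error. In the same limit, the original readout has an error floor even for two addresses. We also bound the capacity of every possible readout of the ports. The energy readout comes within $3/4$ nat per spike of that bound in the weak-noise limit, and it has the optimal scaling under strong dephasing.

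## I. Introduction

A spike pattern can serve as an address if hardware can quickly find the stored template that it matches. Berloff [1] proposed doing this with waves. Spike times become phases, a programmable interferometer correlates them with $K$ templates, and gain competition picks the brightest port. Each port is sampled once, near the end of a window of length $t_{\max}$. We call this the *snapshot readout*.

The operating envelope of Ref. [1] is

$$
\Omega t_{\max}<2\pi,\qquad \tau_{\rm coh}\gtrsim t_{\max},\qquad \tau\gtrsim t_{\max},\tag{1}
$$

where $\Omega$ is the reference frequency, $\tau_{\rm coh}$ the coherence time and $\tau$ the port lifetime. Inside this envelope, the amplitude margin is estimated as

$$
\Delta\sim Ne^{-\sigma_{\rm eff}^2/2}-c\sqrt{N\ln K_{\rm eff}} .\tag{2}
$$

Here $c$ is an undetermined constant and $K_{\rm eff}$ is an effective number of competitors. The budget $\sigma_{\rm eff}^2$ adds the variances of jitter, static disorder and dephasing, each treated as independent from spike to spike.

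Phase diffusion of a shared reference is correlated in time. It therefore fails to average out in a snapshot, however many spikes are used. On the other hand, it nearly cancels between neighboring spikes. A port that forgets old spikes and reports its total emitted energy can exploit this cancellation.

**Related work.** Three lines of research are closest.

(i) *Semicoherent detection.* Filtering, squaring and integrating is a classical remedy for laser phase noise [2]. Dergachev [3] studied the quadratic statistic with an exponential kernel that appears below, using spectral arguments and simulated signal-to-noise ratios. Finite-memory and predictive receivers for phase-modulated data were developed in Refs. [4,5].

(ii) *Information theory of phase noise.* High-power capacity is governed by the entropy rate of the phase [6]. Kalman-based achievable rates [7] and constant-gap results [8] are known for regularly sampled Wiener channels with additive noise and digital receivers. Random-coding analysis of a prescribed decoding metric is reviewed in Ref. [9].

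(iii) *Neural pattern memories.* Large deviations give exponential capacities for dense associative memories [10], and exponential storage has recently been proved for phase kernels [11]. Phasor memories for spike patterns appear in Ref. [12]. Masquelier [13] found that a short membrane time constant can be optimal for detecting a long spike pattern.

**Positioning.** Energy detection is not new, and Ref. [1] already integrates output energy in its comparators. We contribute an error theory for this readout when the window contains many lifetimes and the spikes arrive irregularly. We are not aware of an earlier capacity guarantee for it.

**Contributions.** First, we bound the misaddressing probability for arbitrary arrival times (Result 1). Second, we replace Eq. (2) by a proved margin law, and the last two conditions of Eq. (1) by $\tau_{\rm coh},\tau\gtrsim t_{\max}/N$ (Results 2 and 3). Third, we show that the snapshot readout cannot reach this performance and that no readout can improve on the scale $t_{\max}/N$ (Results 4 and 5).

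Section II sets up the model. Sections III and IV treat scoring and selection, and Sec. V gives the scaling results. Sections VI and VII discuss hardware and open questions. Appendix A completes the proofs.

## II. Address selection with a diffusing phase reference

### A. Templates, inputs and noise

We use the diverse library of Ref. [1], in which the times $t_j^{(k)}$ are independent and uniform on $[0,t_{\max})$. We take $\Omega t_{\max}=2\pi q$ for a positive integer $q$. The case $q=1$ is the largest wrap-free window, and $q>1$ is also allowed. The couplings are

$$
J_{jk}=\exp\big[i(\Omega t_j^{(k)}+\delta\theta_{jk})\big],\qquad \delta\theta_{jk}\sim\mathcal N(0,\sigma_\theta^2).
$$

The true address $k^*$ is uniform. The input is $t_j=t_j^{(k^*)}+\delta t_j$, with $\delta t_j\sim\mathcal N(0,\sigma_t^2)$. The reference carries a Brownian phase $W(t)$ with $W(0)=0$ and

$$
\mathbb E\,e^{i[W(t)-W(s)]}=e^{-|t-s|/\tau_{\rm coh}}.
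$$

The library and all noise sources are independent. Probabilities include the draw of the library.

To avoid edge terms, we reduce input times modulo $t_{\max}$. Result 1 does not use this convention. Results 2 and 3 also hold without it when $\sigma_t/t_{\max}\to0$ (Appendix A.3).

### B. Snapshot and energy readouts

Each port is the leaky accumulator of Ref. [1], driven by the noisy reference:

$$
\dot\Psi_k=-\Big(\frac1\tau-i\Omega\Big)\Psi_k+\sum_jJ_{jk}e^{-iW(t_j)}\delta(t-t_j).
$$

With residual phasors $z_{jk}=J_{jk}e^{-i\Omega t_j-iW(t_j)}$, the solution is

$$
\Psi_k(t)=e^{i\Omega t}\sum_{t_j\le t}e^{-(t-t_j)/\tau}z_{jk}.
$$

The snapshot readout neglects decay and maximizes $|\sum_jz_{jk}|$. The *energy readout* maximizes

$$
E_k=\frac2\tau\int|\Psi_k(t)|^2dt=\sum_{i,j}Q_{ij}z_{ik}\bar z_{jk},\qquad Q_{ij}=e^{-|t_i-t_j|/\tau}.\tag{3}
$$

At any time after the last spike, $E_k$ equals the energy already emitted plus the energy still stored. The snapshot intensity is the limit $\tau\to\infty$.

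Adding an independent variable to a uniform variable on a circle leaves it uniform and independent of what was added. This gives two facts.

- **Unmatched ports.** Given the input, $W$ and the matched phasors, the $z_{jk}$ with $k\ne k^*$ are independent and uniform on the unit circle.
- **Matched port.** The $t_j$ are independent and uniform, and $z_{jk^*}=e^{i[\varepsilon_j-W(t_j)]}$. The $\varepsilon_j$ are independent $\mathcal N(0,\sigma^2)$ variables, independent of the times and of $W$, where $\sigma^2=\Omega^2\sigma_t^2+\sigma_\theta^2$.

### C. Operating parameters and capacity

Assume $\sigma>0$ and define

$$
\mu=e^{-\sigma^2/2},\qquad \nu=\frac{2t_{\max}}{N\tau_{\rm coh}},\qquad \ell=\frac{N\tau}{t_{\max}}.
$$

Thus $\nu$ is the phase variance gained in one mean interspike interval, and $\ell$ is the number of spikes per lifetime.

We let $N\to\infty$ with $\sigma$ and $\ell$ fixed and with $\nu$ tending to a finite limit, also written $\nu$. The case $\nu>0$ describes longer patterns at fixed spike rate and linewidth. The case $\nu=0$ covers every window with $t_{\max}/\tau_{\rm coh}=o(N)$.

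A rate $R$ is *achievable* if the error probability tends to zero for $K=\lceil e^{RN}\rceil$. The *capacity* is the supremum of achievable rates, in nats per spike. We write $C_{\rm en}$ for the capacity of the energy readout, optimized over $\ell$.

## III. Interferometric lookup with leaky ports

### A. Emitted energy as prediction error

Number the spikes in order of arrival and drop the port index. The energy falls short of its largest possible value by

$$
D=\sum_{i,j}Q_{ij}-E=\sum_{i<j}Q_{ij}|z_i-z_j|^2 .
$$

Since $Q$ is the same for all ports, the winner is the port with the smallest deficit $D$. Define

$$
L_j=\sum_{i<j}Q_{ij},\qquad F_j=\sum_{i>j}Q_{ij},\qquad c_j=L_j+\frac{L_jF_j}{1+L_j}.
$$

For $j\ge2$, let $p_j=L_j^{-1}\sum_{i<j}Q_{ij}z_i$. This is the normalized field stored just before spike $j$, and $|p_j|\le1$. For all arrival times and all phasors,

$$
D=\sum_{j=2}^Nc_j\,|z_j-p_j|^2 .\tag{4}
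$$

The stored field thus acts as a prediction of the next phasor, and the energy deficit totals the prediction errors.

*Derivation.* Put $a_i=e^{t_i/\tau}$, $S_j=\sum_{i\le j}a_i$ and $e_j=|z_j-p_j|^2$. Then $Q_{ij}=a_i/a_j$ for $i<j$, and $p_j$ is the $a$-weighted mean of $z_1,\dots,z_{j-1}$. Let $V_j$ be the $a$-weighted sum of squared deviations of $z_1,\dots,z_j$ from their weighted mean. The parallel-axis identity and the weighted variance update [14] give

$$
\sum_{i<j}a_i|z_i-z_j|^2=S_{j-1}e_j+V_{j-1},\qquad V_j=V_{j-1}+\frac{a_jS_{j-1}}{S_j}e_j,
$$

with $V_1=0$. Divide the first identity by $a_j$ and sum over $j$. The coefficient of $e_j$ is

$$
\frac{S_{j-1}}{a_j}+\frac{S_{j-1}}{S_j}\sum_{n>j}\frac{a_j}{a_n}=L_j+\frac{L_j}{1+L_j}F_j=c_j.\qquad\square
$$

### B. Unmatched background

Let $I_0$ be the modified Bessel function, and define

$$
G(x)=\min_{w\ge0}\big[x(1+w^2)-\ln I_0(2xw)\big].
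$$

**Result 1 (finite-size error bound).** Fix any arrival times and any matched phasors. For all $\beta>0$ and $D\ge0$,

$$
\Pr\Big[\min_{k\ne k^*}D_k\le D\Big]\le(K-1)\exp\Big[\beta D-\sum_jG(\beta c_j)\Big].\tag{5}
$$

Taking $D=D_{k^*}$ bounds the conditional misaddressing probability.

*Proof.* In an unmatched port, $z_j$ is uniform given the earlier phasors, and these determine $p_j$. With $x=\beta c_j$,

$$
\mathbb E\big[e^{-x|z_j-p_j|^2}\mid z_1,\dots,z_{j-1}\big]=e^{-x(1+|p_j|^2)}I_0(2x|p_j|)\le e^{-G(x)}.
$$

Using Eq. (4), integrate out $z_N,\dots,z_2$ in turn. This gives $\mathbb E e^{-\beta D_k}\le e^{-\sum_jG(\beta c_j)}$, where $c_1=0$ and $G(0)=0$. Markov's inequality and a union bound give Eq. (5). $\square$

The quantity $\mathbb E e^{-\beta D_k}$ is the partition function of an XY chain with exponential Kac interactions [15]. Equation (4) bounds it at finite range and for arbitrary site positions.

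We also need the Cramér rate function of a uniform phasor,

$$
\Lambda(m)=\sup_{\kappa\ge0}[\kappa m-\ln I_0(\kappa)].
$$

It increases continuously from $0$ to $\infty$ on $[0,1)$. Let $m_R$ solve $\Lambda(m_R)=R$.

Appendix A.1 shows that $G$ is increasing and that $u\mapsto G(1/u)$ is convex. It also shows that each $m\in(0,1)$ has an $x>1$ with

$$
G(x)=x(1-m^2)+\Lambda(m).\tag{6}
$$

Appendix A.2 shows that $N^{-1}\sum_jG(\beta c_j)\to\mathbb E\,G(\beta c)$ in probability. For $\ell>3/2$, the limiting weight $c$ satisfies

$$
\mathbb E\frac1c\le\frac h{2\ell},\qquad h=1+\frac1{\ell-3/2}.\tag{7}
$$

### C. Matched channel

Two matched phasors separated by a time $s$ have correlation $\mu^2e^{-s/\tau_{\rm coh}}$. The kernel $Q$ suppresses distant pairs, so the energy self-averages. Appendix A.3 proves that, in probability,

$$
\frac{E_{k^*}-N}{N}\to\frac{2\ell\mu^2}{1+\ell\nu/2},\qquad
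\frac{D_{k^*}}{N}\to2\ell\Big(1-\frac{\mu^2}{1+\ell\nu/2}\Big).\tag{8}
$$

Dephasing enters only through $\ell\nu/2=\tau/\tau_{\rm coh}$. The window length has dropped out.

## IV. Winner-take-all selection

The symmetric competition stage of Ref. [1] can be kept. Seed its intensities with $n_k(0)\propto E_k$ and let

$$
\dot n_k=2\Big[g-\eta n_k-\chi\sum_{l\ne k}n_l\Big]n_k,\qquad g>0,\quad\chi>\eta>0.
$$

If port $w$ has the strictly largest seed, then

$$
\frac{d}{dt}\ln\frac{n_k}{n_w}=-2(\chi-\eta)\,n_w\Big(1-\frac{n_k}{n_w}\Big).
$$

Every ratio $n_k/n_w$ with $k\ne w$ therefore decreases. Also $\dot n_w\ge2(g-K\chi n_w)n_w$, so $n_w$ stays bounded away from zero and the ratios decay exponentially. The noiseless competition returns exactly $\arg\max_kE_k$.

## V. Robustness, noise and scaling

### A. Margin law

**Result 2 (margin).** Fix $\ell>3/2$, $R>0$ and $\delta>0$, and let $K=\lceil e^{RN}\rceil$. With probability tending to one,

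$$
\frac{E_{k^*}-\max_{k\ne k^*}E_k}{2\ell N}\ \ge\ \frac{\mu^2}{1+\ell\nu/2}-m_R^2-\frac{1-m_R^2}{\ell-1/2}-\delta.\tag{9}
$$

The first three terms account for the matched signal, the strongest competitor and the finite memory of the port.

*Proof.* Choose $m\in(m_R,1)$ and take $x$ from Eq. (6). Set $\beta=xh/(2\ell)$ and $D=2\ell N(1-m^2)/h$. Jensen's inequality and Eq. (7) give

$$
\mathbb E\,G(\beta c)\ge G\big(\beta/\mathbb E[1/c]\big)\ge G(x).
$$

With probability tending to one over the times, the logarithm of the bound (5) is therefore at most

$$
N\big[R+x(1-m^2)-G(x)+o(1)\big]=N\big[R-\Lambda(m)+o(1)\big].
$$

This tends to $-\infty$, so every unmatched deficit exceeds $D$ with probability tending to one. Subtract $D_{k^*}$ using Eq. (8), note that $1/h=1-1/(\ell-1/2)$, and take $m$ close enough to $m_R$. $\square$

### B. Capacity and choice of lifetime

Define the noise budget

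$$
v_{\rm en}=\Big(\sqrt{1-\mu^2+\tfrac34\mu^2\nu}+\sqrt{\tfrac12\mu^2\nu}\Big)^2.\tag{10}
$$

**Result 3 (capacity of the energy readout).**

(a) If $v_{\rm en}<1$, then

$$
C_{\rm en}\ge\Lambda\big(\sqrt{1-v_{\rm en}}\big).\tag{11}
$$

For $\nu>0$, every smaller rate is achieved with

$$
\ell=\frac32+\sqrt{\frac32+\frac{2(e^{\sigma^2}-1)}{\nu}}.\tag{12}
$$

For $\nu=0$, every rate below $\Lambda(\mu)$ is achieved with a sufficiently large fixed $\ell$.

(b) For all $\sigma$ and all $\nu>0$, the choice $\ell=2/\nu$, corresponding to $\tau=\tau_{\rm coh}$, gives

$$
C_{\rm en}\ge\frac{\mu^4}{4+\nu}>0.\tag{13}
$$

*Proof of (a).* The margin (9) is positive for small $\delta$ whenever

$$
1-m_R^2>h\Big(1-\frac{\mu^2}{1+\ell\nu/2}\Big).
$$

Put $r=\ell-3/2$, $A=1-\mu^2+3\mu^2\nu/4$ and $B=\mu^2\nu/2$. Since $1/(1+y)\ge1-y$, the right side is at most $(1+1/r)(A+Br)$. The infimum of this expression is $(\sqrt A+\sqrt B)^2=v_{\rm en}$. It is attained at $r=\sqrt{A/B}$ if $\nu>0$, and approached as $r\to\infty$ if $\nu=0$.

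*Proof of (b).* Write $E-N=2\sum_{j\ge2}L_j\,\mathrm{Re}(\bar z_jp_j)$. For an unmatched port, successive conditioning and $|p_j|\le1$ give

$$
\mathbb E\,e^{\beta(E_k-N)}\le\prod_jI_0(2\beta L_j).
$$

The conditional error probability is thus at most

$$
\exp\Big[RN-\beta(E_{k^*}-N)+\sum_j\ln I_0(2\beta L_j)\Big].
$$

By Appendix A.2 and $\ln I_0(2y)\le y^2$, the last sum divided by $N$ has a limit no larger than $\beta^2(\ell^2+\ell/2)$. At $\ell=2/\nu$, Eq. (8) gives $(E_{k^*}-N)/N\to\ell\mu^2$. The error therefore vanishes for

$$
R<\max_{\beta>0}\big[\beta\ell\mu^2-\beta^2(\ell^2+\ell/2)\big]=\frac{\mu^4}{4+\nu}.\qquad\square
$$

At fixed $\sigma$, Eq. (10) gives $v_{\rm en}=1-\mu^2+O(\sqrt\nu)$. The dephasing penalty is thus at most of order $\sqrt{t_{\max}/(N\tau_{\rm coh})}$. The phase variance accumulated over the window, which enters Eq. (2), is of order $t_{\max}/\tau_{\rm coh}$.

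### C. Comparison with the snapshot readout

**Result 4 (snapshot readout).** Let $b=t_{\max}/\tau_{\rm coh}$.

(a) If $b\to0$, the snapshot capacity is exactly $\Lambda(\mu)$.

(b) If $b$ is a positive constant, or if $b\to\infty$, the snapshot capacity is zero.

(c) If $\nu>0$ and $K$ is fixed, then

$$
P_{\rm correct}\to\prod_{i=1}^{K-1}\frac{i\varrho}{i\varrho+1},\qquad\varrho=1+\frac{4\mu^2}{\nu}.\tag{14}
$$

If $\nu>0$ and $K\to\infty$ at any speed, then $P_{\rm correct}\to0$.

The proof is in Appendix A.4. Part (a) is a standard random-coding calculation [9,10], included as the benchmark. Since $\Lambda(\mu)\sim\mu^2$ as $\mu\to0$, it recovers the threshold of Eq. (2), with $c=1$, at strong noise. At weak noise it grows as $\ln(1/\sigma)$, whereas the rate implied by Eq. (2) saturates.

Results 3 and 4 give the main comparison. Whenever $t_{\max}/\tau_{\rm coh}=o(N)$, the energy readout attains the full capacity of a perfectly coherent, lossless snapshot device. When $t_{\max}/\tau_{\rm coh}$ is proportional to $N$, it still resolves exponentially many addresses. The snapshot readout then resolves only a bounded number at any fixed accuracy.

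### D. A limit on every readout

Consider a readout that is given all arrival times and all residual phasors $z_{jk}$, but no separate copy of the library. It can reconstruct every port field for every lifetime and process these fields arbitrarily. Let $C_{\rm opt}\ge C_{\rm en}$ be the best capacity in this class. With $\gamma_E$ denoting Euler's constant, set

$$
v_{\rm opt}=\Big(\sqrt{\sigma^2+\nu'/4}+\sqrt{\nu'/4}\Big)^2,\qquad\nu'=e^{-\gamma_E}\nu.
$$

**Result 5 (converse).** For all $\sigma>0$ and $\nu\ge0$,

$$
C_{\rm opt}\le\min\Big\{\frac12\ln\frac{2\pi}{e\,v_{\rm opt}}+\frac25(\sigma^2+\nu)^2,\ \ \frac{\pi^2\mu^2}{3\nu}\Big\}.\tag{15}
$$

The proof, in Appendix A.5, follows the entropy-rate approach used for phase-noise channels [6,8]. It has two consequences.

*Strong dephasing.* At fixed $\sigma$, Eqs. (13) and (15) show that both $C_{\rm en}$ and $C_{\rm opt}$ are of order $1/\nu$ as $\nu\to\infty$. The condition $\tau_{\rm coh}\gtrsim t_{\max}/N$ is therefore necessary and sufficient for a capacity of order one.

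*Weak noise.* Insert $\kappa=1/v$ in the definition of $\Lambda$ and use $I_0(\kappa)\sim e^\kappa/\sqrt{2\pi\kappa}$. As $v\to0$, this gives

$$
\Lambda(\sqrt{1-v})\ge\tfrac12\ln\frac{2\pi}{ev}-o(1).
$$

Hence, as $\sigma,\nu\to0$,

$$
C_{\rm opt}-C_{\rm en}\le\ln\frac{\sqrt{\sigma^2+3\nu/4}+\sqrt{\nu/2}}{\sqrt{\sigma^2+\nu'/4}+\sqrt{\nu'/4}}+o(1).\tag{16}
$$

The excess of the numerator over the denominator decreases with $\sigma$, while the denominator increases. The logarithm is therefore at most its value at $\sigma=0$, which is

$$
\ln\frac{\sqrt3+\sqrt2}{2}+\frac{\gamma_E}{2}<\frac34.
$$

Both capacities diverge in this limit, so $C_{\rm en}/C_{\rm opt}\to1$. If also $\nu/\sigma^2\to0$, the additive gap vanishes.

## VI. Physical requirements and a design example

The scheme uses the same $NK$ couplings and $K$ scoring modes as Ref. [1]. Each port additionally needs an *incoherent* integrator that retains its emitted energy across the window, such as a long-lived reservoir or a detector charge. For small $\nu$, Eq. (12) prescribes

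$$
\tau\simeq\sqrt{(e^{\sigma^2}-1)\,\tau_{\rm coh}\,t_{\max}/N}.
$$

This is the geometric-mean time scale familiar from phase tracking.

The table evaluates the large-$N$ formulas at $\sigma=0.5$ rad. The lower bounds use $\kappa=4.5$, $3.5$ and $2$ in the definition of $\Lambda$.

| Spikes per $\tau_{\rm coh}$ | $\nu$ | $\ell$ | $C_{\rm en}\ge$ | $C_{\rm opt}\le$ | Snapshot error floor at $K=1000$ |
|---|---|---|---|---|---|
| $\to\infty$ | 0 | large | 1.11 | 1.14 | – |
| 200 | 0.01 | 9.1 | 0.94 | 1.07 | 2.4% |
| 20 | 0.1 | 4.2 | 0.55 | 0.93 | 21% |

In the middle row, a port that remembers about nine spikes attains more than 87% of the best possible capacity.

## VII. Outlook: scope and open directions

In PWC, coherence and field storage need only bridge neighboring spikes. The length of the pattern is then limited by the incoherent integrator.

The results are analytical and assume random libraries and noiseless energy measurement. Equation (9) shows that sufficiently small relative errors in the energies are tolerated, but we have not included shot noise or the power needed for fan-out. Windows with $q>1$ cause no loss in identifying library members, although the device does not reject inputs that are phase aliases of a template. Dephasing that is independent between input channels belongs in $\sigma$ and is not suppressed.

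Three questions remain open:

- **Exact capacity.** Our bounds do not coincide at general $\sigma$ and $\nu$.
- **Crowded libraries.** Equation (4) still holds, but the unmatched phasors are no longer independent.
- **Photon cost.** A finite photon budget may change the best lifetime.

## Appendix A: Additional analytical results

Throughout this appendix, time is measured in mean interspike intervals. Then $t_{\max}=N$, $\tau=\ell$ and $\mathrm{Var}[W(t)-W(s)]=\nu|t-s|$.

### A.1 Properties of $G$

Let $\zeta_n$ be the positive zeros of the Bessel function $J_0$. The product formula

$$
I_0(\kappa)=\prod_n(1+\kappa^2/\zeta_n^2)
$$

shows that the expression minimized in $G$ is convex in $w^2$. Its slope at $w^2=0$ is $x-x^2$, so $G(x)=x$ for $x\le1$.

Put $m=I_1(\kappa)/I_0(\kappa)$ and $y=\kappa/m$. As $\kappa$ grows from zero, $m$ increases from $0$ to $1$. The product formula gives $1/y=\sum_n2/(\zeta_n^2+\kappa^2)$, so $y$ increases from $2$ to $\infty$.

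For $x>1$, the minimizer is $w=m$, where $\kappa$ is fixed by $y=2x$. Since $\Lambda(m)=\kappa m-\ln I_0(\kappa)$ and $\kappa m=2xm^2$, Eq. (6) follows. Differentiating at the minimizer gives $G'(x)=1-m^2>0$.

Convexity of $G(1/u)$ is equivalent to $x^2G'(x)$ being nondecreasing. This function equals $x^2$ for $x\le1$. For $x>1$ it equals $P/4$, where $P=y^2-\kappa^2$ and $P(0)=4$. Monotonicity statements of this kind are classical [16]; we give a direct proof.

Let primes now denote derivatives in $\kappa$. The Bessel identity $m'=1-m/\kappa-m^2$ gives $\kappa y'=2y-P$. Hence

$$
U\equiv\tfrac12\kappa P'=y^2-(y-1)P,\qquad U'=\kappa y'^2-\frac{2(y-1)}{\kappa}U.
$$

We have $U(0)=0$, and $U'>0$ wherever $U<0$. Thus $U$ cannot become negative, and $P$ is nondecreasing. $\square$

### A.2 Statistics of the weights

Let $\Gamma_1<\Gamma_2<\cdots$ be a unit-rate Poisson process. Let $L$ and $F$ be independent copies of $\sum_ne^{-\Gamma_n/\ell}$. Campbell's formula gives $\mathbb EL=\ell$, $\mathbb EL^2=\ell^2+\ell/2$ and

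$$
\mathbb E\,e^{-sL}=\exp\Big[-\ell\int_0^s\frac{1-e^{-u}}u\,du\Big]\le(1+s)^{-\ell}.\tag{A1}
$$

The inequality uses $e^{-u}\le1/(1+u)$.

*Law of large numbers.* Let $f\ge0$ be continuous, nondecreasing in both arguments and of at most linear growth. Then, in probability,

$$
\frac1N\sum_jf(L_j,F_j)\to\mathbb Ef(L,F).\tag{A2}
$$

To prove this, represent the sorted times as $s_N\Gamma_j$, where $s_N=N/\Gamma_{N+1}\to1$. Extend the independent exponential gaps to a two-sided sequence, and suppose $|s_N-1|\le\delta$.

Then $L_j$ and $F_j$ are at most the corresponding infinite sums with lifetime $\ell/(1-\delta)$. For $n<j\le N-n$, they are at least the sums over $n$ neighbors with lifetime $\ell/(1+\delta)$. The ergodic theorem applies to both bounds. Letting $n\to\infty$ and $\delta\to0$ proves Eq. (A2) by dominated convergence.

We apply this to $f=\ln I_0(2\beta L)$ and to $f=G(\beta c)$, where $c=L+LF/(1+L)$.

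*Harmonic mean.* With $d=1+L+F$, we have $1/c=1/d+1/(Ld)$. Equation (A1) and $e^{-s}\le1/(1+s)$ give

$$
\mathbb E\frac1d=\int_0^\infty e^{-s}\big(\mathbb Ee^{-sL}\big)^2ds\le\frac1{2\ell},
$$

$$
\mathbb E\frac1{Ld}=\int_0^\infty e^{-s}\,\mathbb Ee^{-sF}\int_s^\infty\mathbb Ee^{-uL}\,du\,ds\le\frac1{(\ell-1)(2\ell-1)}.
$$

Since $(\ell-1)(2\ell-1)\ge2\ell(\ell-3/2)$, Eq. (7) follows. $\square$

### A.3 Matched energy and window edges

Here we use channel labels, so that the times are independent. Let $Y_{ij}=Q_{ij}H_{ij}$, where $H_{ij}$ is either $1$ or $\mathrm{Re}(z_{ik^*}\bar z_{jk^*})$. Given $|t_i-t_j|=s$, the mean of $H_{ij}$ is $\bar H(s)=1$ or $\mu^2e^{-\nu s/2}$, respectively. Thus

$$
\frac1N\mathbb E\sum_{i\ne j}Y_{ij}=\frac{2(N-1)}N\int_0^N\Big(1-\frac sN\Big)e^{-s/\ell}\bar H(s)\,ds.
$$

The limits are $2\ell$ and $2\ell\mu^2/(1+\ell\nu/2)$.

The variance of the sum has three kinds of terms.

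1. There are $O(N^2)$ terms with identical index pairs, each of size $O(N^{-1})$.
2. There are $O(N^3)$ terms sharing one index. Each is $O(N^{-2})$, because $\mathbb E[Q_{12}Q_{13}]\le(2\ell/N)^2$.
3. There are $O(N^4)$ terms with disjoint pairs. Their conditional means given the times are independent. Their conditional covariance vanishes unless the two time intervals overlap, because $W$ has independent increments. Each term is therefore bounded by
$$
\mathbb E[Q_{12}Q_{34}\mathbf 1_{\rm overlap}]\le\frac4{N^3}\int_0^\infty\!\!\int_0^\infty(s+s')e^{-(s+s')/\ell}ds\,ds'=O(N^{-3}).
$$

The total variance is $O(N)$. Chebyshev's inequality proves Eq. (8).

*Open windows.* Suppose the input times are not reduced modulo $t_{\max}$, and extend $W$ to all times. The two models differ only on the set $\mathcal B$ of spikes that leave the window, and $\mathbb E|\mathcal B|\le N\sigma_t/t_{\max}$.

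In both models each arrival time has density at most $1/N$. The ordered pairs involving $\mathcal B$ therefore have expected total kernel weight at most $4\ell\,\mathbb E|\mathcal B|$. This is $o(N)$ when $\sigma_t/t_{\max}\to0$, so Eq. (8) persists.

For a randomly chosen channel, the same estimate shows that $(L_j,F_j)$ changes by $o(1)$ in mean. Its second moments stay bounded, so Eq. (A2) also persists. The unmatched phasors remain uniform, and Results 2 and 3 follow as before. $\square$

### A.4 Snapshot readout

Given $W$, the matched phasors are independent, with mean $\mu Z$, where

$$
Z=\frac1N\int_0^Ne^{-iW(t)}dt.
$$

Their average differs from $\mu Z$ by at most $1/N$ in mean square.

For an unmatched port, Cramér's theorem in the plane [17] gives

$$
\Pr\Big[\Big|\sum_jz_{jk}\Big|\ge Nm\Big]=e^{-N\Lambda(m)+o(N)},\qquad0<m<1.
$$

The unmatched ports are independent, so their largest amplitude divided by $N$ converges in probability to $m_R$.

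*Part (a).* If $b\to0$, then $Z\to1$. The error tends to zero for $m_R<\mu$ and to one for $m_R>\mu$.

*Part (b).* For fixed $b>0$, the process $W(Ns)$, $0\le s\le1$, is a Brownian motion whose law does not depend on $N$. With positive probability it stays within any prescribed distance of the path $2\pi s$, for which $Z=0$. Hence $\Pr[\mu|Z|<m_R/2]>0$ for every $R>0$, and the error cannot vanish. If $b\to\infty$, then $\mathbb E|Z|^2\le2/b\to0$ and the error tends to one.

*Part (c).* Itô's formula gives

$$
\sqrt N\,Z=-\frac{2i}{\nu\sqrt N}\int_0^Ne^{-iW}dW+O(N^{-1/2}).
$$

The average $N^{-1}\int_0^Ne^{-2iW}dt$ tends to zero in mean square. The real and imaginary parts of the martingale term therefore have quadratic variations tending to $2/\nu$ and covariation tending to zero. By the martingale central limit theorem [18], $\sqrt NZ$ converges to a circular complex Gaussian of variance $4/\nu$.

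Given $W$, the matched phasors are bounded and independent, and their conditional moments $\mathbb Ez$ and $\mathbb Ez^2$ tend to zero in probability. Thus $N^{-1/2}\sum_j(z_{jk^*}-\mu Z)$ converges to a unit circular Gaussian, independent of the limit of $\sqrt NZ$.

The intensities divided by $N$ consequently converge to independent exponential variables. The matched one has mean $\varrho$ and the others have mean one. Hence

$$
P_{\rm correct}\to\int_0^\infty e^{-x}(1-e^{-\varrho x})^{K-1}dx.
$$

This beta integral equals Eq. (14). The product tends to zero as $K\to\infty$. Adding competitors cannot raise the success probability, which proves the last claim. $\square$

### A.5 Converse

*Reduction to Gaussian prediction.* Sort the times and put $\xi_j=t_j-t_{j-1}$, with $t_0=0$. Given the times, the unwrapped matched phases $X_j=\varepsilon_j-W(t_j)$ are Gaussian with covariance

$$
\Sigma_{ij}=\sigma^2\delta_{ij}+\nu\min(t_i,t_j).
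$$

Let $v_j=\mathrm{Var}(X_j\mid X_1,\dots,X_{j-1})$. Then

$$
\prod_jv_j=\det\Sigma,\qquad\sigma^2+\nu\xi_j\le v_j\le2\sigma^2+\nu\xi_j.\tag{A3}
$$

The lower bound follows by also revealing $W(t_{j-1})$. The upper bound follows by predicting $X_j$ with $X_{j-1}$, where $X_0=0$.

Let $P_k$ be the law of the observations when $k^*=k$. Let $P_0$ be their law when every port has uniform phasors. The mutual information between $k^*$ and the observations is at most the relative entropy $D_{\rm KL}(P_k\|P_0)$, which is the same for every $k$. Only the matched port contributes to it.

Write $\mathcal H(v)$ for the relative entropy of a wrapped Gaussian of variance $v$ from the uniform law. Apply the chain rule to the matched phases. Conditioning on the unwrapped past can only lower each conditional entropy, so $D_{\rm KL}(P_k\|P_0)\le\sum_j\mathbb E\mathcal H(v_j)$. Fano's inequality [19] gives

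$$
(1-P_{\rm error})\ln K\le\ln2+\sum_j\mathbb E\,\mathcal H(v_j).\tag{A4}
$$

*Second bound in Eq. (15).* For the wrapped density $f_v$, Jensen's inequality and Parseval's identity give

$$
\mathcal H(v)\le\ln\Big(2\pi\int f_v^2\Big)=\ln\Big(1+2\sum_{n\ge1}e^{-n^2v}\Big)\le2\sum_{n\ge1}e^{-n^2v}.
$$

Each gap has density $(1-\xi/N)^{N-1}\le1$ on $[0,N]$. Equation (A3) then yields

$$
\mathbb E\,\mathcal H(v_j)\le2\sum_{n\ge1}\frac{\mu^2}{n^2\nu}=\frac{\pi^2\mu^2}{3\nu}.
$$

*First bound in Eq. (15).* Let $X$ have the centered Gaussian density $\phi$ of variance $v$, and put $r_n=\phi(X+2\pi n)/\phi(X)$. Then

$$
\mathcal H(v)=\frac12\ln\frac{2\pi}{ev}+\mathbb E\ln\sum_{n\in\mathbb Z}r_n.
$$

We use $\sum r_n\le(\sum\sqrt{r_n})^2$, the Gaussian integral $\mathbb E\sqrt{r_n}=e^{-\pi^2n^2/(2v)}$, and $e^{-y}\le4/(ey)^2$. With Jensen's inequality these give

$$
\mathbb E\ln\sum_nr_n\le4\sum_{n\ge1}e^{-\pi^2n^2/(2v)}\le\frac{64v^2}{90e^2}\le\frac{v^2}{10}.
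$$

Since $\mathbb E\xi_j\le1$ and $\mathbb E\xi_j^2\le2$, Eq. (A3) gives $\mathbb Ev_j^2\le4(\sigma^2+\nu)^2$. Therefore

$$
\frac1N\sum_j\mathbb E\,\mathcal H(v_j)\le\frac12\ln\frac{2\pi}e-\frac{\mathbb E\ln\det\Sigma}{2N}+\frac25(\sigma^2+\nu)^2.\tag{A5}
$$

It remains to bound the determinant. Write $\Sigma=\sigma^2\mathbb 1+\nu T\,\mathrm{diag}(\xi)\,T^{\mathsf T}$, where $T$ is the lower triangular matrix of ones. By the Cauchy–Binet formula, $\det\Sigma$ is a polynomial in the gaps with nonnegative coefficients. Its logarithm is therefore convex in $(\ln\xi_j)_j$.

By Jensen's inequality, $\mathbb E\ln\det\Sigma$ is at least the value obtained when every gap equals

$$
e^{\mathbb E\ln\xi_j}=\exp\Big(\ln N-\sum_{n=1}^N\frac1n\Big)\to e^{-\gamma_E}.
$$

For equal gaps with phase variance $\nu'$ per gap, Gaussian conditioning gives the Kalman recursion

$$
v_1=\sigma^2+\nu',\qquad v_{j+1}=2\sigma^2+\nu'-\frac{\sigma^4}{v_j}.
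$$

This sequence increases to the larger fixed point, which is $v_{\rm opt}$. The determinant is monotone in $\nu'$, and $v_{\rm opt}$ is continuous in $\nu'$. Hence

$$
\liminf_{N\to\infty}N^{-1}\mathbb E\ln\det\Sigma\ge\ln v_{\rm opt}.
$$

Equations (A4) and (A5) complete the proof of Result 5. $\square$
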